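\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheoremstyle{TheoremStyle}{\topsep}{\topsep}{}{}{\scshape}{:}{.5em}{}
\theoremstyle{TheoremStyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dd}{\mathrm{d}}

\title{Large-Spin Limit and Uniqueness of KMS States\\ on Spin Lattice Systems: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drago, Pettinari and van de Ven proved that, for the Berezin quantization of an $\mathbb{S}^2$-valued spin system on $\mathbb{Z}^d$, the large-spin limit points of quantum KMS states are classical KMS states.
We give a short proof of this theorem under weaker assumptions.
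The KMS condition is tested only against the spin operators, for which commutators and Poisson brackets correspond exactly, so no semiclassical expansion of commutators is needed.
We also give a short proof of their uniqueness theorems at high temperature.
It involves no basis and no decomposition of the observables, and it yields a larger spin-independent uniqueness region.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Sec: introduction}

Equilibrium states of an infinite system are singled out by the Kubo-Martin-Schwinger (KMS) condition, which has a quantum and a classical form.
Let $\tau$ be a strongly continuous group of $*$-automorphisms of a unital $C^*$-algebra, with generator $\delta$, and let $\beta\in[0,\infty)$.
A \textbf{$(\beta,\delta)$-KMS quantum state} is a state $\omega$ such that
\begin{align}\label{Eq: quantum KMS}
	\omega\big(\fa\,\tau_{i\beta}(\fb)\big)=\omega(\fb\fa)
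\end{align}
whenever $\fa,\fb$ are entire analytic for $\tau$ \cite{BR}.
On a commutative algebra with a Poisson bracket and a derivation $\delta$, a \textbf{$(\beta,\delta)$-KMS classical state} is instead required to satisfy
\begin{align}\label{Eq: classical KMS}
	\omega(\{a,b\})=\beta\,\omega\big(b\,\delta(a)\big)
\end{align}
on the domain of the bracket.

Gallavotti and Verboven \cite{GV} arrived at \eqref{Eq: classical KMS} by a formal first-order expansion of \eqref{Eq: quantum KMS}.
For infinite lattices of $\mathbb{S}^2$-valued spins, Drago, Pettinari and van de Ven turned this into a theorem \cite[Thm.~3.5]{DPV}: as the spin $j$ diverges, all limit points of KMS quantum states are KMS classical states.
Their proof rewrites both conditions as auto-correlation inequalities.
It then compares the two derivations through the Dirac-Groenewold-Rieffel (DGR) condition, which states that rescaled commutators approach quantized Poisson brackets.
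Since the rescaling factor diverges, summing over the interaction calls for a uniform bound on the DGR remainder, which is the object of a long argument with tensor products of Banach spaces \cite[Lem.~3.4]{DPV}.
The same paper proves uniqueness of KMS states above a temperature independent of $j$ \cite[Thms.~4.1, 4.7]{DPV}, by means of spherical harmonics, Clebsch-Gordan coefficients and $6j$-symbols.

Our aim is to prove these theorems more simply.
\begin{enumerate}[(I)]
	\item\label{Item: limit}
	The main result is a new proof of the semiclassical limit, \textit{cf.} Theorem \ref{Thm: semiclassical limit}.
	It suffices to check \eqref{Eq: classical KMS} when $a$ is a component of a single spin.
	The corresponding spin operator generates rotations, so its commutator with a quantized function is \textit{exactly} a quantized Poisson bracket.
	Thus no diverging factor appears, and Taylor's formula carries \eqref{Eq: quantum KMS} to \eqref{Eq: classical KMS}.
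	Neither the DGR condition nor the auto-correlation inequalities are used.

	\item\label{Item: uniqueness}
	Theorems \ref{Thm: classical uniqueness} and \ref{Thm: quantum uniqueness} contain the two uniqueness theorems, explicit thresholds included, \textit{cf.} Remark \ref{Rmk: comparison}.
	Both follow from one estimate on the difference of two states, Lemma \ref{Lem: contraction}, in which only $C^*$-norms occur.
\end{enumerate}
No result of \cite{DPV} is assumed.
In particular we work with the quantization maps alone, and we neither need nor reprove that they form a strict deformation quantization.
Besides the definition and covariance of spin coherent states, we rely only on the textbook facts listed in Remark \ref{Rmk: standard facts}.

Several ingredients come from earlier work.
As regards \eqref{Item: limit}, the large-spin limit through coherent states goes back to Lieb \cite{Lieb} and Berezin \cite{Berezin}, and finite-volume Gibbs states are treated in \cite{vdV}.
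For bosons, the limit was taken in the KMS identity itself by Ammari and Ratsimanetrimanana \cite{AR} on a finite graph, and recently by Ammari, Farhat, Petrat and Rout \cite{AFPR} for Gibbs states of one-dimensional gases.
The latter paper rests on a Duhamel identity and a quantitative KMS inequality.
Lemma \ref{Lem: Taylor} is an estimate of this kind and we claim no novelty for it: our contribution is its combination with the reduction to spin operators.
Lemma \ref{Lem: products} is well known, and we prove it by the usual Korovkin-type argument on multiplicative domains.

As regards \eqref{Item: uniqueness}, reading the KMS condition as a linear equation with a unique solution is due to Greenberg and Lanford, \textit{cf.} \cite[Prop.~6.2.45]{BR} and \cite{FU}.
We take from \cite{DPV} the idea of obtaining this equation by averaging over the rotations of one spin.
Deleting one site at a time in an exponentially weighted norm is familiar from the Kirkwood-Salzburg equations for polymers \cite{GK}, and an induction on truncated commutator series appears in \cite{FU}.
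The closest result is the sequel \cite{DPV2}, which already removes the derivatives of the potential from the uniqueness threshold by means of a suitable decomposition of local observables.
Our argument dispenses with any such decomposition.

\bigskip

Section \ref{Sec: setting} fixes the model and proves what we need about Berezin quantization.
Section \ref{Sec: limit} contains the proof of the semiclassical limit.
Section \ref{Sec: uniqueness}, on which that proof does not depend, deals with uniqueness.

\section{Berezin quantization on a lattice system}
\label{Sec: setting}

We introduce the observables in Section \ref{Subsec: algebras} and the quantization maps in Section \ref{Subsec: quantization}.
The notation is close to that of \cite{DPV}.

\subsection{Classical and quantum observables on $\Gamma$}
\label{Subsec: algebras}

Let $\Gamma:=\mathbb{Z}^d$ and write $\Lambda\Subset\Gamma$ for finite subsets.
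The local algebras are
\begin{align*}
	\boxed{B_\infty^\Lambda}:=C\big((\mathbb{S}^2)^\Lambda\big)\,,
	\qquad
	\boxed{B_j^\Lambda}:=\bigotimes_{x\in\Lambda}M_{2j+1}(\mathbb{C})\,,
	\quad j\in\mathbb{Z}_+/2\,,
\end{align*}
both equal to $\mathbb{C}$ if $\Lambda=\varnothing$.
We view them as subalgebras of their $C^*$-inductive limits $B_\infty^\Gamma=C((\mathbb{S}^2)^\Gamma)$ and $B_j^\Gamma$, and we call their elements \textbf{local}.
The smooth local functions form a dense subalgebra $\dot{B}_\infty^\Gamma\subset B_\infty^\Gamma$.

Let $\boxed{\sigma_x^k}\in\dot{B}_\infty^\Gamma$, $k=1,2,3$, be the Cartesian components of the spin at $x$.
The Poisson bracket of two local $C^1$ functions is
\begin{align}\label{Eq: bracket}
	\{a,b\}:=\sum_{x}\sum_{k,l,m}\epsilon_{klm}\,\sigma_x^m\,(\partial_{x,k}a)(\partial_{x,l}b)\,,
	\qquad
	\partial_{x,k}:=\partial/\partial\sigma_x^k\,.
\end{align}
Here $a,b$ are extended from $(\mathbb{S}^2)^\Lambda$ to $(\mathbb{R}^3)^\Lambda$, and the result does not depend on the extensions.
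The normalization of the bracket is immaterial: our classical derivation will be built from it, so a constant factor cancels from \eqref{Eq: classical KMS}.

An element $R\in SU(2)$ acts on $B_\infty^\Gamma$ by the automorphism $\boxed{\hat{R}_x}$ which substitutes $R^{-1}\sigma_x$ for $\sigma_x$.
It acts on $B_j^\Gamma$ by conjugation with $\boxed{U_x(R)}\in B_j^{\{x\}}$, the spin-$j$ representation at $x$.
If $R(t)$ is the rotation by the angle $t$ about the $k$-th axis and $a$ is local and $C^1$, then
\begin{align}\label{Eq: generators}
	U_x(R(t))=e^{-itJ_x^k}\,,
	\qquad
	\frac{\dd}{\dd t}\hat{R}_x(t)a=\{\sigma_x^k,\hat{R}_x(t)a\}\,,
\end{align}
where the \textbf{spin operators} $\boxed{J_x^k}$ satisfy $\sum_k(J_x^k)^2=j(j+1)$.

\subsection{The quantization maps}
\label{Subsec: quantization}

The \textbf{coherent state} $|j,\sigma\rangle\in\mathbb{C}^{2j+1}$, $\sigma\in\mathbb{S}^2$, is the unit eigenvector of $\sigma\cdot J$ with eigenvalue $j$, with any measurable choice of phase.
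Let $\mu_j$ be the invariant measure on $\mathbb{S}^2$ of mass $2j+1$.
By Schur's lemma $\int|j,\sigma\rangle\langle j,\sigma|\,\dd\mu_j=1$.
Taking tensor products over $\Lambda\Subset\Gamma$, this says that $(V\psi)(\sigma):=\langle j,\sigma|\psi\rangle$ is an isometry into $L^2((\mathbb{S}^2)^\Lambda,\mu_j^{\otimes\Lambda})$.
The \textbf{Berezin quantization} of $a\in B_\infty^\Lambda$ is
\begin{align*}
	\boxed{Q_j(a)}:=\int a(\sigma)\,|j,\sigma\rangle\langle j,\sigma|\,\dd\mu_j^{\otimes\Lambda}(\sigma)=V^*aV\in B_j^\Lambda\,.
\end{align*}
These maps are compatible with enlarging $\Lambda$, hence they extend to a unital positive contraction $Q_j\colon B_\infty^\Gamma\to B_j^\Gamma$.

Rotations permute the coherent states up to phases, so $U_x(R)Q_j(a)U_x(R)^*=Q_j(\hat{R}_xa)$.
Differentiating by \eqref{Eq: generators} we obtain, for every $j$ and every local $C^1$ function $a$,
\begin{align}\label{Eq: exact}
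	[J_x^k,Q_j(a)]=i\,Q_j(\{\sigma_x^k,a\})\,.
\end{align}
We also need the formula $Q_j(\sigma_x^k)=J_x^k/(j+1)$ of \cite{Lieb}.
To check it, we may take $k=3$ by covariance.
By \eqref{Eq: exact}, $Q_j(\sigma^3)$ is diagonal in the eigenbasis $|j,m\rangle$ of $J^3$.
The variable $p=(1+\sigma^3)/2$ is uniformly distributed and $|\langle j,m|j,\sigma\rangle|^2$ is binomial in $p$, so the diagonal entries are
\begin{align*}
	(2j+1)\binom{2j}{j+m}\int_0^1(2p-1)\,p^{j+m}(1-p)^{j-m}\,\dd p=\frac{m}{j+1}\,.
\end{align*}

The following is the only asymptotic property of $Q_j$ that will be used.

\begin{lemma}\label{Lem: products}
	For all $a,b\in B_\infty^\Gamma$ one has $\|Q_j(ab)-Q_j(a)Q_j(b)\|\to0$ as $j\to\infty$.
	In particular $\|[Q_j(a),Q_j(b)]\|\to0$.
\end{lemma}

\begin{proof}
	Let $b\in B_\infty^\Lambda$, $x\in\Lambda$, and set $T_k:=(1-VV^*)\sigma_x^kV$.
	Then
	\begin{align*}
		\sum_kT_k^*T_k=1-\sum_kQ_j(\sigma_x^k)^2=\frac{1}{j+1}\,,
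		\qquad
		Q_j(\sigma_x^kb)-Q_j(\sigma_x^k)Q_j(b)=T_k^*\,b\,V\,.
	\end{align*}
	Hence $\|Q_j(\sigma_x^kb)-Q_j(\sigma_x^k)Q_j(b)\|\leq\|b\|/\sqrt{j+1}$, and by density this holds for all $b\in B_\infty^\Gamma$.
	Pulling out one factor at a time, from both $Q_j(ab)$ and $Q_j(a)$, proves the claim when $a$ is a monomial in the $\sigma_x^k$.
	Polynomials are dense in $B_\infty^\Gamma$ and $\|Q_j\|\leq1$, so the claim follows for all $a$.
\end{proof}

\section{From the quantum to the classical KMS condition}
\label{Sec: limit}

Section \ref{Subsec: dynamics} states the assumptions on the interaction and the standard results we quote.
The main theorem is proved in Section \ref{Subsec: limit}.

\subsection{Dynamics and KMS states on $B_\infty^\Gamma$ and $B_j^\Gamma$}
\label{Subsec: dynamics}

A \textbf{potential} is a family $\Phi=\{\Phi_X\}_{X\Subset\Gamma}$ of self-adjoint elements $\Phi_X\in B_j^X$, where $j=\infty$ is allowed.
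We set
\begin{align*}
	\boxed{\|\Phi\|_\varepsilon}:=\sup_{x\in\Gamma}\sum_{X\ni x}e^{\varepsilon(|X|-1)}\|\Phi_X\|\,.
\end{align*}
From now on $\varphi$ is a classical potential made of $C^1$ functions, such that
\begin{align}\label{Eq: assumption}
	\|\varphi\|_\varepsilon<\infty\ \text{ for some }\varepsilon>0\,,
	\qquad
	\sum_{X\ni x}\|\{\sigma_x^k,\varphi_X\}\|<\infty\ \text{ for all }x,k\,.
\end{align}
Both conditions follow from the hypothesis of \cite[Thm.~3.5]{DPV}, namely that the $\varphi_X$ are smooth and $\sum_{m}e^{\lambda m}\sup_x\sum_{X\ni x,\,|X|=m+1}\|\varphi_X\|_{C^1}<\infty$ for some $\lambda>0$.
The classical and quantum derivations are given, for $a\in\dot{B}_\infty^\Gamma$ and local $A\in B_j^\Gamma$, by the absolutely convergent series
\begin{align*}
	\boxed{\delta_\infty(a)}:=\sum_X\{a,\varphi_X\}\,,
	\qquad
	\boxed{\delta_j(A)}:=i\sum_X[Q_j(\varphi_X),A]\,.
\end{align*}

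\begin{remark}\label{Rmk: standard facts}
	We use the following results from \cite{BR}.
	\begin{enumerate}[(i)]
		\item\label{Item: dynamics}
		Let $\Phi$ be a quantum potential with $\|\Phi\|_\varepsilon<\infty$ for some $\varepsilon>0$.
		Then the closure of $i\sum_X[\Phi_X,\cdot\,]$, defined on local elements, generates a strongly continuous group of $*$-automorphisms, and this group has a KMS state at every $\beta$ \cite[Thm.~6.2.4, Prop.~6.2.15]{BR}.
		(The norm used there, with the supremum inside the sum over $|X|$, is finite for every exponent smaller than $\varepsilon$.)
		This applies to $\delta_j$, since $\|Q_j(\varphi)\|_\varepsilon\leq\|\varphi\|_\varepsilon$.

		\item\label{Item: strip}
		Let $\omega$ be a $(\beta,\delta)$-KMS quantum state with $\beta>0$.
		Then $\omega\circ\tau_t=\omega$.
		Moreover, for all elements $\fa,\fb$ there is a function $F_{\fb,\fa}$, continuous on the strip $0\leq\operatorname{Im}z\leq\beta$ and holomorphic in its interior, such that for real $t$
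		\begin{align*}
			F_{\fb,\fa}(t)=\omega(\fb\,\tau_t(\fa))\,,
			\qquad
			F_{\fb,\fa}(t+i\beta)=\omega(\tau_t(\fa)\,\fb)\,,
		\end{align*}
		and $|F_{\fb,\fa}|\leq\|\fa\|\|\fb\|$ on the strip \cite[Props.~5.3.3, 5.3.7]{BR}.
	\end{enumerate}
\end{remark}

\subsection{The semiclassical limit}
\label{Subsec: limit}

We first expand the quantum KMS condition to first order, with an explicit remainder.

\begin{lemma}\label{Lem: Taylor}
	Let $\omega$ be a $(\beta,\delta)$-KMS quantum state and let $\fa,\fb$ lie in the domain of $\delta$.
	Then
	\begin{align*}
		\big|\omega([\fa,\fb])-i\beta\,\omega(\fb\,\delta(\fa))\big|
		\leq\frac{\beta^2}{2}\,\|\delta(\fa)\|\,\|\delta(\fb)\|\,.
	\end{align*}
\end{lemma}

\begin{proof}
	If $\beta=0$ then $\omega$ is a trace and both sides vanish.
	Let $\beta>0$.
	On the real axis, invariance of $\omega$ gives $F_{\fb,\fa}'(t)=\omega(\fb\,\tau_t(\delta\fa))=\omega(\tau_{-t}(\fb)\,\delta\fa)$, and therefore $F_{\fb,\fa}''=-F_{\delta\fb,\delta\fa}$.
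	By Taylor's formula, for real $z$,
	\begin{align*}
		F_{\fb,\fa}(z)=\omega(\fb\fa)+z\,\omega(\fb\,\delta\fa)-z^2\int_0^1(1-u)\,F_{\delta\fb,\delta\fa}(uz)\,\dd u\,.
	\end{align*}
	Both sides are continuous on the strip and holomorphic inside, so by Schwarz reflection they agree on the whole strip.
	Now set $z=i\beta$ and use $|F_{\delta\fb,\delta\fa}|\leq\|\delta\fa\|\|\delta\fb\|$.
\end{proof}

The norm of $\fa$ does not enter this bound.
We may therefore take for $\fa$ a spin operator, although $\|J_x^k\|=j$.

\begin{theorem}\label{Thm: semiclassical limit}
	Assume \eqref{Eq: assumption} and let $\beta\in[0,\infty)$.
	For each $j\in\mathbb{Z}_+/2$ choose a $(\beta,\delta_j)$-KMS quantum state $\omega_j$ on $B_j^\Gamma$.
	Then every weak*-limit point $\omega$, as $j\to\infty$, of the states $\omega_j\circ Q_j$ is a $(\beta,\delta_\infty)$-KMS classical state on $B_\infty^\Gamma$.
\end{theorem}

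\begin{proof}
	Fix $x,k$ and a smooth $b\in B_\infty^\Lambda$.
	Equation \eqref{Eq: exact}, applied to $b$ and to each $\varphi_X$, gives
	\begin{align*}
		[J_x^k,Q_j(b)]=i\,Q_j(\{\sigma_x^k,b\})\,,
		\qquad
		\delta_j(J_x^k)=Q_j(\delta_\infty\sigma_x^k)\,.
	\end{align*}
	Thus Lemma \ref{Lem: Taylor} with $\fa=J_x^k$ and $\fb=Q_j(b)$ yields
	\begin{align*}
		\Big|\omega_j\big(Q_j(\{\sigma_x^k,b\})\big)-\beta\,\omega_j\big(Q_j(b)\,Q_j(\delta_\infty\sigma_x^k)\big)\Big|
		\leq\frac{\beta^2}{2}\,\|\delta_\infty\sigma_x^k\|\sum_{X\cap\Lambda\neq\varnothing}\big\|[Q_j(\varphi_X),Q_j(b)]\big\|\,.
	\end{align*}
	Each term of the sum tends to zero by Lemma \ref{Lem: products}, and is at most $2\|\varphi_X\|\|b\|$.
	By dominated convergence the right-hand side tends to zero.
	On the left, Lemma \ref{Lem: products} allows us to replace the product by $Q_j(b\,\delta_\infty\sigma_x^k)$.
	Hence
	\begin{align}\label{Eq: KMS for coordinates}
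		\omega(\{\sigma_x^k,b\})=\beta\,\omega(b\,\delta_\infty\sigma_x^k)
		\qquad\forall b\in\dot{B}_\infty^\Gamma\,.
	\end{align}

	Now let $a\in\dot{B}_\infty^\Gamma$.
	Fix a smooth local extension of $a$ and let $a_{x,k}\in\dot{B}_\infty^\Gamma$ be the restriction of $\partial_{x,k}a$ to the spheres.
	By \eqref{Eq: bracket} and the symmetry of second derivatives,
	\begin{align*}
		\{a,\cdot\,\}=\sum_{x,k}a_{x,k}\{\sigma_x^k,\cdot\,\}\,,
		\qquad
		\sum_k\{\sigma_x^k,a_{x,k}\}=\sum_{k,l,m}\epsilon_{klm}\,\sigma_x^m\,\partial_{x,l}\partial_{x,k}a=0\,,
	\end{align*}
	all sums being finite.
	The Leibniz rule and \eqref{Eq: KMS for coordinates} then give
	\begin{equation*}
		\omega(\{a,b\})
		=\sum_{x,k}\omega(\{\sigma_x^k,a_{x,k}b\})
		=\beta\sum_{x,k}\omega(b\,a_{x,k}\,\delta_\infty\sigma_x^k)
		=\beta\,\omega(b\,\delta_\infty a)\,.\qedhere
	\end{equation*}
\end{proof}

\section{A common uniqueness region at high temperatures}
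\label{Sec: uniqueness}

We now show that the classical and all the quantum systems have a single KMS state above a common temperature.
The classical case is treated in Section \ref{Subsec: classical uniqueness} and the quantum case in Section \ref{Subsec: quantum uniqueness}.
Both rest on the following lemma.

For $j$ finite or infinite, let $\boxed{E_x}\colon B_j^\Gamma\to B_j^\Gamma$ be the average of the $SU(2)$-action at $x$ with respect to the normalized Haar measure $\dd R$.
For $j=\infty$ this is the mean over $\sigma_x$.
For finite $j$ it is the normalized partial trace at $x$, by Schur's lemma.
In either case $E_x$ is a contraction which maps $B_j^\Lambda$ into $B_j^{\Lambda\setminus\{x\}}$.

\begin{lemma}\label{Lem: contraction}
	Let $j\in\mathbb{Z}_+/2\cup\{\infty\}$ and $\gamma>0$.
	Let $Z_{x,S}\in B_j^S$, for $x\in S\Subset\Gamma$, be such that
	\begin{align*}
		q:=\sup_{x\in\Gamma}\sum_{S\ni x}e^{\gamma(|S|-1)}\|Z_{x,S}\|<1-e^{-\gamma}\,.
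	\end{align*}
	Then at most one state $\omega$ on $B_j^\Gamma$ satisfies, for all $x$ and all local $A$,
	\begin{align}\label{Eq: KS}
		\omega(E_xA)=\omega(A)+\sum_{S\ni x}\omega(AZ_{x,S})\,.
	\end{align}
\end{lemma}

\begin{proof}
	Let $\nu$ be the difference of two such states.
	Let $M\in[0,2]$ be the least constant such that $|\nu(A)|\leq Me^{\gamma|\Lambda|}\|A\|$ for all $\Lambda\Subset\Gamma$ and $A\in B_j^\Lambda$.
	If $\Lambda=\varnothing$ then $\nu(A)=0$.
	Otherwise pick $x\in\Lambda$.
	Since $E_xA$ is localized on $|\Lambda|-1$ sites and $AZ_{x,S}$ on at most $|\Lambda|+|S|-1$ sites,
	\begin{align*}
		|\nu(A)|\leq|\nu(E_xA)|+\sum_{S\ni x}|\nu(AZ_{x,S})|\leq(e^{-\gamma}+q)\,Me^{\gamma|\Lambda|}\|A\|\,.
	\end{align*}
	Thus $M\leq(e^{-\gamma}+q)M$, which forces $M=0$.
\end{proof}

\subsection{Uniqueness of the classical KMS state}
\label{Subsec: classical uniqueness}

\begin{theorem}\label{Thm: classical uniqueness}
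	Assume \eqref{Eq: assumption} and let $\beta\geq0$ satisfy, for some $\varepsilon>0$,
	\begin{align}\label{Eq: classical threshold}
		2\beta\|\varphi\|_\varepsilon<\log(2-e^{-\varepsilon})\,.
	\end{align}
	Then $B_\infty^\Gamma$ has exactly one $(\beta,\delta_\infty)$-KMS classical state.
\end{theorem}

The first half of the proof rederives the single-site Dobrushin-Lanford-Ruelle equation from the KMS condition, \textit{cf.} \cite{DV} and \cite[Lem.~4.4]{DPV}.

\begin{proof}
	Existence follows from Remark \ref{Rmk: standard facts}\eqref{Item: dynamics}, weak*-compactness and Theorem \ref{Thm: semiclassical limit}.

	Let $\omega$ be a KMS classical state and fix $x$.
	Set $W:=\sum_{X\ni x}\varphi_X$ and let $W_N$ be the partial sums of this series.
	By $C^1$-approximation, \eqref{Eq: KMS for coordinates} holds for all local $C^1$ functions.
	Applying it to $e^{\beta W_N}b$, with $b\in\dot{B}_\infty^\Gamma$, we get
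	\begin{align*}
		\omega\big(e^{\beta W_N}\{\sigma_x^k,b\}\big)
		=\beta\,\omega\big(e^{\beta W_N}b\,(\delta_\infty\sigma_x^k-\{\sigma_x^k,W_N\})\big)
		\underset{N\to\infty}{\longrightarrow}0\,.
	\end{align*}
	So the bounded functional $\rho:=\omega(e^{\beta W}\,\cdot\,)$ vanishes on every $\{\sigma_x^k,b\}$.
	By \eqref{Eq: generators} and density, $\rho$ is invariant under the rotations of $\sigma_x$ about the three axes.
	These generate all rotations, hence $\rho=\rho\circ E_x$.
	For $a\in B_\infty^\Gamma$, the functions $e^{-\beta W}E_xa$ and $a\,E_xe^{-\beta W}$ have the same image under $E_x$.
	Therefore
	\begin{align*}
		\omega(E_xa)=\rho(e^{-\beta W}E_xa)=\rho(a\,E_xe^{-\beta W})
		=\omega\Big(a\int e^{\beta(W-\hat{R}_xW)}\,\dd R\Big)\,.
	\end{align*}
	Expanding the exponential gives \eqref{Eq: KS} with
	\begin{align*}
		Z_{x,S}:=\sum_{n\geq1}\frac{\beta^n}{n!}\sum_{\substack{X_1,\ldots,X_n\ni x\\X_1\cup\ldots\cup X_n=S}}
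		\int\prod_{r=1}^n(\varphi_{X_r}-\hat{R}_x\varphi_{X_r})\,\dd R\,.
	\end{align*}
	Take $\gamma=\varepsilon$.
	Since $|S|-1\leq\sum_r(|X_r|-1)$, we find $q\leq e^{2\beta\|\varphi\|_\varepsilon}-1<1-e^{-\varepsilon}$, and Lemma \ref{Lem: contraction} applies.
\end{proof}

\subsection{Uniqueness of the quantum KMS state}
\label{Subsec: quantum uniqueness}

Here the potential need not be the quantization of a classical one.

\begin{theorem}\label{Thm: quantum uniqueness}
	Let $j\in\mathbb{Z}_+/2$, let $\Phi$ be a potential in $B_j^\Gamma$ with $\|\Phi\|_\varepsilon<\infty$ for some $\varepsilon>0$, and let $\delta$ be the generator of its dynamics.
	If $\beta\geq0$ and
	\begin{align}\label{Eq: quantum threshold}
		2\beta\|\Phi\|_\varepsilon<\log\frac{2}{1+e^{-\varepsilon}}\,,
	\end{align}
	then $B_j^\Gamma$ has exactly one $(\beta,\delta)$-KMS quantum state.
\end{theorem}

\begin{proof}
	Existence is part of Remark \ref{Rmk: standard facts}\eqref{Item: dynamics}.
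	For $\beta=0$ a KMS state is a trace and satisfies \eqref{Eq: KS} with $Z_{x,S}=0$, so let $\beta>0$.
	Put $c:=2\|\Phi\|_\varepsilon$ and $\gamma:=\varepsilon-c\beta$.
	The right-hand side of \eqref{Eq: quantum threshold} is less than $\varepsilon$, hence $\gamma>0$.

	We begin with a bound on iterated commutators.
	Call $(X_1,\ldots,X_n)$ a \textbf{chain from $S\Subset\Gamma$} if each $X_r$ meets $S\cup X_1\cup\ldots\cup X_{r-1}$, and set
	\begin{align*}
		G_N(t,S):=\sum_{n=0}^N\frac{t^n}{n!}\sum_{\substack{(X_1,\ldots,X_n)\\\text{chain from }S}}
		e^{\gamma|S\cup X_1\cup\ldots\cup X_n|}\prod_{r=1}^n2\|\Phi_{X_r}\|\,.
	\end{align*}
	We claim that, for all $N$ and $S$,
	\begin{align}\label{Eq: chain bound}
		G_N(t,S)\leq e^{(\gamma+ct)|S|}\,,\qquad0\leq t\leq\beta\,.
	\end{align}
	This is clear for $N=0$.
	For the inductive step we single out $X=X_1$, and use $|S\cup X|\leq|S|+|X|-1$ and $0<\gamma+cu\leq\varepsilon$:
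	\begin{align*}
		G_{N+1}(t,S)
		&=e^{\gamma|S|}+\int_0^t\sum_{X\cap S\neq\varnothing}2\|\Phi_X\|\,G_N(u,S\cup X)\,\dd u
		\\
		&\leq e^{\gamma|S|}+\int_0^tc|S|\,e^{(\gamma+cu)|S|}\,\dd u
		=e^{(\gamma+ct)|S|}\,.
	\end{align*}

	Now let $U=U_x(R)$.
	By \eqref{Eq: chain bound} and the closedness of $\delta$, induction on $n$ shows that
	\begin{align*}
		\delta^n(U)=i^n\sum_{\text{chains from }\{x\}}[\Phi_{X_n},\ldots[\Phi_{X_1},U]\ldots]\,,
	\end{align*}
	and the series $\sum_nz^n\delta^n(U)/n!$ converges absolutely for $|z|\leq\beta$.
	For real $z$ its sum is $\tau_z(U)$, by Taylor's formula.
	Let $\omega$ be a KMS state and let $A$ be local.
	The functions $F_{AU^*,U}(z)$ and $\sum_nz^n\omega(AU^*\delta^n(U))/n!$ agree on $[-\beta,\beta]$.
	By Schwarz reflection and continuity they agree on the closed upper half-disc of radius $\beta$.
	At $z=i\beta$ this reads
	\begin{align*}
		\omega(UAU^*)=\omega(A)+\sum_{n\geq1}\frac{(i\beta)^n}{n!}\,\omega\big(AU^*\delta^n(U)\big)\,.
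	\end{align*}
	Averaging over $R$ gives \eqref{Eq: KS} with
	\begin{align*}
		Z_{x,S}:=\sum_{n\geq1}\frac{(-\beta)^n}{n!}\sum_{\substack{\text{chains from }\{x\}\\X_1\cup\ldots\cup X_n=S}}
		\int U_x(R)^*\,[\Phi_{X_n},\ldots[\Phi_{X_1},U_x(R)]\ldots]\,\dd R\,.
	\end{align*}
	Removing the term $n=0$ from \eqref{Eq: chain bound} we obtain $q\leq e^{-\gamma}(e^{\gamma+c\beta}-e^\gamma)=e^{c\beta}-1$.
	By \eqref{Eq: quantum threshold},
	\begin{align*}
		e^{-\gamma}+q\leq e^{c\beta}(1+e^{-\varepsilon})-1<1\,,
	\end{align*}
	and Lemma \ref{Lem: contraction} applies.
\end{proof}

\begin{remark}\label{Rmk: comparison}
	We conclude by recovering the statements of \cite{DPV} and comparing with \cite{DPV2}.
	\begin{enumerate}[(i)]
		\item\label{Item: common region}
		For every $\varepsilon>0$,
		\begin{align*}
			\frac{\varepsilon}{1+e^\varepsilon}<\int_0^\varepsilon\frac{\dd t}{1+e^t}
			=\log\frac{2}{1+e^{-\varepsilon}}<\log(2-e^{-\varepsilon})\,.
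		\end{align*}
		Hence, if \eqref{Eq: assumption} holds and $2\beta\|\varphi\|_\varepsilon<\log(2/(1+e^{-\varepsilon}))$, the $(\beta,\delta_j)$-KMS state is unique for every finite $j$ and for $j=\infty$.
		By Theorem \ref{Thm: semiclassical limit} and compactness, the whole sequence $\omega_j\circ Q_j$ then converges to the classical KMS state.

		\item
		For $s>7/4$ and $\varepsilon\geq0$, the paper \cite{DPV} works with the norm
		\begin{align*}
			\|\varphi\|_{\varepsilon,s}:=\sum_{m\geq0}(e^\varepsilon\kappa)^m\sup_{x}\sum_{\substack{X\ni x\\|X|=m+1}}\|\varphi_X\|_{C^{2s}}\,,
			\qquad
			\kappa:=C_\Delta^s\sum_{\ell\geq0}\frac{(2\ell+1)^{5/2}}{[1+\ell(\ell+1)]^s}>1\,,
		\end{align*}
		where $C_\Delta\geq1$ is the norm of $1-\Delta\colon C^2(\mathbb{S}^2)\to C(\mathbb{S}^2)$.
		We have $\|\varphi\|_{\varepsilon+\log\kappa}\leq\|\varphi\|_{\varepsilon,s}$, and finiteness of the latter implies \eqref{Eq: assumption}.
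		The hypothesis of \cite[Thm.~4.7]{DPV} is $2\beta\kappa\|\varphi\|_{\varepsilon,s}<\varepsilon/(1+e^\varepsilon)$, so that theorem follows from \eqref{Item: common region}.

		\item
		The hypothesis of \cite[Thm.~4.1]{DPV} is $2\beta\kappa\|\varphi\|_{0,s}<\log2$.
		With the usual norm $\|f\|_{C^2}=\max_{r\leq2}\sup|\nabla^rf|$, the test function $\sigma^3$ gives $C_\Delta\geq3/\sqrt2$, so $\kappa>2$.
		Then $2\beta\|\varphi\|_{\log2}<\frac12\log2<\log\frac32$, which is \eqref{Eq: classical threshold} for $\varepsilon=\log2$.

		Other normalizations of the $C^r$-norms are covered as well, as long as they obey the bound on which the proof in \cite{DPV} is based.
		This bound states that the coefficients of $\varphi_X$ along products of spherical harmonics (of sup-norm at most $1$) do not exceed
		$\|\varphi_X\|_{C^{2s}}\prod_{y\in X}C_\Delta^s(2\ell_y+1)^{1/2}[1+\ell_y(\ell_y+1)]^{-s}$.
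		Split $\varphi_X=\sum_{Y\subset X}\varphi_{X,Y}$ according to $Y=\{y\,|\,\ell_y\neq0\}$.
		As $2\leq2\ell+1$ for $\ell\neq0$, we get $\sum_Y2^{|Y|}\|\varphi_{X,Y}\|\leq\kappa^{|X|}\|\varphi_X\|_{C^{2s}}$.
		In the proof of Theorem \ref{Thm: classical uniqueness}, expand $W-\hat{R}_xW$ in the $\varphi_{X,Y}$, of which only those with $Y\ni x$ contribute.
		For $\gamma=\log2$ this gives $q\leq e^{\beta\kappa\|\varphi\|_{0,s}}-1<\sqrt2-1<\frac12$, as required.

		\item
		For potentials without single-site terms, the quantum criterion of \cite{DPV2} reads $6\beta\|\Phi\|_{\varepsilon+\log3}<\varepsilon/(1+e^\varepsilon)$.
		By \eqref{Item: common region}, Theorem \ref{Thm: quantum uniqueness} removes the shift by $\log3$ and replaces $6$ by $2$.
		On the other hand, \cite{DPV2} treats single-site terms separately and allows them to be unbounded in $x$, an extension which we do not pursue.
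	\end{enumerate}
\end{remark}

\end{document}
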